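# A short proof of almost global existence for the one-dimensional Klein–Gordon equation with weakly decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Tao and Yin proved that small solutions of quadratic semilinear Klein–Gordon equations on the line exist almost globally when the data carry only half a power of spatial weight. We give a short proof of their full theorem. We truncate the data, apply the Lorentz boost to the resulting compactly supported solutions, and sum their differences. One estimate for a linear equation controls all the quantities involved. The proof needs only five derivatives. A brief supplement improves the lifespan for weights of order $\alpha<1/2$ from $\varepsilon^{-2/(1-2\alpha)}$ to $\varepsilon^{-4/(1-2\alpha)}$.

## 1. Introduction

Consider the real equation
$$
u_{tt}-u_{xx}+u=F(u,u_t,u_x),\qquad (u,u_t)|_{t=0}=(u_0,u_1),\qquad x\in\mathbb R, \tag{1}
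$$
where $F$ is smooth and vanishes to second order at the origin.

Fix an even smooth function $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $[-5/4,5/4]$ and is supported in $[-8/5,8/5]$. Put $\varphi_{-1}(x)=\varphi(2x)$ and $\varphi_j(x)=\varphi(2^{-j}x)-\varphi(2^{1-j}x)$ for $j\ge0$. Let $P_k=\varphi_k(-i\partial_x)$, $\Lambda=(1-\partial_x^2)^{1/2}$, and
$$
\|h\|_{Z_\alpha}=\sum_{j,k\ge-1}2^{j\alpha+12k}\|\varphi_jP_kh\|_{L^2}.
$$

**Theorem A** (Hou–Tao–Yin [5, Theorem 1.1]). *Let $N\ge27$ and $0<\alpha\le1/2$. There are $\varepsilon_0,\kappa_0,C>0$ such that, if*
$$
\varepsilon:=\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}+\|\Lambda u_0\|_{Z_\alpha}+\|u_1\|_{Z_\alpha}\le\varepsilon_0,
$$
*then (1) has a unique classical solution $u\in C([0,T];H^{N+1})\cap C^1([0,T];H^N)$, where*
$$
T=e^{\kappa_0/\varepsilon^2}-1\quad(\alpha=1/2),\qquad T=\kappa_0\,\varepsilon^{-2/(1-2\alpha)}\quad(\alpha<1/2).
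$$
*Moreover, $\|(\Lambda u,u_t)(t)\|_{L^\infty}\le C\varepsilon(1+t)^{-\alpha}$ on $[0,T]$.*

### Previous results

For rapidly decaying data, almost global existence is due to Moriyama, Tonegawa and Tsutsumi [10]. The order $e^{C/\varepsilon^2}$ is optimal in general [4, Proposition 7.8.8]. For data with no weight, Delort [2] obtained the lifespan $\varepsilon^{-4}|\log\varepsilon|^{-6}$ under a null condition. Hou and Yin [6] and Huang, Ifrim and Tataru [7] obtained $\varepsilon^{-4}$ without that condition, including for quasilinear equations.

The only proof of Theorem A that I know is the one in [5]. It performs two normal form transformations. It then decomposes the output and the three inputs of the resonant cubic term in both position and frequency, and estimates the resulting eight-parameter family of oscillatory kernels case by case. Further arguments treat the quartic terms, the boundary terms, the multipliers and the time continuity of the $Z_\alpha$ norm.

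### What is new

We never estimate the solution in $Z_\alpha$. We use one normal form, with no frequency decomposition of the solution and no analysis of cubic resonances.

We work with a Dirac system, of which (1) is a special case (see §6). Unknowns take values in $(\mathbb R^2)^d$, where $d$ is arbitrary. The matrices
$$
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \beta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
act on each factor $\mathbb R^2$. Write
$$
\partial=\partial_x,\qquad L=\sigma\partial+\beta,\qquad \mathcal D=\partial_t-L .
$$

**Theorem 1.** *Let $G$ be smooth, with $G(0)=0$ and $G'(0)=0$. There are $\kappa,C>0$, depending only on $G$, with the following property. Let $0<\alpha\le1/2$, let $\sum_{j\ge-1}2^{j\alpha}\|\varphi_jf\|_{H^5}\le\varepsilon$, and let $T>0$ satisfy*
$$
\varepsilon^2\Big(1+\int_0^T(1+t)^{-2\alpha}\,dt\Big)\le\kappa. \tag{2}
$$
*Then the problem $\mathcal D\psi=G(\psi)$, $\psi(0)=f$ has a unique solution in $C([0,T];H^5)$, and*
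$$
\|\psi(t)\|_{H^5}+(1+t)^\alpha\|\psi(t)\|_{W^{3,\infty}}\le C\varepsilon .
$$

This implies Theorem A under weaker hypotheses. It suffices that $N\ge5$, the exponent $12$ in $Z_\alpha$ may be lowered to $5$, and the $H^{N+1}\times H^N$ norm need only be finite. Section 7, which is not needed for Theorem A, proves the longer lifespan for $\alpha<1/2$.

### The idea

The boost cannot be applied to $\psi$ itself, because $xf$ need not lie in $L^2$. It can be applied to the solution $\psi_n$ whose data are cut off at $|x|\sim2^n$. The difference $\psi_n-\psi_{n-1}$ has size about $2^{-n\alpha}$, and its boost has size about $2^{n(1-\alpha)}$. A Klainerman–Sobolev inequality and summation in $n$ then give the decay $t^{-\alpha}$.

That inequality costs two derivatives. We must therefore estimate differences in $H^5$ while knowing decay only in $W^{3,\infty}$. Lemma 3 makes this possible by moving derivatives from one factor of a product to the other.

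The ingredients have well-known origins. Normal forms are due to Shatah [11] and the use of boosts to Klainerman [9]. The operator $J$ below is an analogue of the one used by Hayashi and Naumkin [3]. Comparing solutions with truncated data is nonlinear interpolation in the spirit of Tartar [12]; see also [1]. The functional in Lemma 3 is of Glimm–Bony type. Such functionals were used for Dirac equations by Zhang [13], and for long-time bilinear estimates by Ifrim and Tataru [8]. Cubic difference estimates at the energy level appear in [7].

## 2. Notation and standard facts

Write $\|h\|_s=\|\Lambda^sh\|_{L^2}$ and $W=W^{3,\infty}(\mathbb R)$, so that $\|h\|_W\lesssim\|h\|_4$. Mixed norms such as $L^2W$ are taken over the time interval under discussion. Implicit constants never depend on that interval.

We have $\sigma^2=1$, $\beta^2=-1$ and $\sigma\beta=-\beta\sigma$. The operator $L$ is skew-adjoint and $L^2=-\Lambda^2$. Hence $\|Lh\|_s=\|h\|_{s+1}$, the group $e^{tL}$ is unitary on $H^s$, and
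$$
\|\phi\|_{L^\infty H^s}\le\|\phi\|_{S^s}:=\|\phi(0)\|_s+\|\mathcal D\phi\|_{L^1H^s}.
$$

**Local theory.** We use the classical local theory, which follows from Picard iteration, Moser's inequality and Gronwall's lemma. Let $s\ge1$. The system $\mathcal D\psi=G(\psi)$ with data in $H^s$ has a unique local solution in $C_tH^s$. It continues as long as $\|\psi\|_{L^\infty}$ stays bounded, and its support spreads with speed at most one. The same holds for (1), with the space $H^{s+1}\times H^s$ and the quantity $\|(u,u_t,u_x)\|_{L^\infty}$.

**Linear decay.** We also use the standard estimate
$$
\|e^{tL}g\|_{L^\infty}\lesssim(1+|t|)^{-1/2}\|\Lambda^2g\|_{L^1}. \tag{3}
$$
To recall its proof, write $e^{tL}=\cos t\Lambda+L\Lambda^{-1}\sin t\Lambda$. The phases $x\xi\pm t\langle\xi\rangle$ have second derivative $\pm t\langle\xi\rangle^{-3}$. By van der Corput's lemma, the region $\langle\xi\rangle\sim2^k$ contributes $O(\min(2^{-k},2^{-k/2}|t|^{-1/2}))$ to the kernel of $\Lambda^{-2}e^{tL}$. Summing over $k\ge0$ gives (3).

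## 3. The normal form

All measures below are measures on $\mathbb R^2$ whose absolute moments of every order are finite. An *averaged product* is a bilinear operator $\Pi(f,g)$ whose components are finite sums of terms
$$
\iint f^a(x-y)\,g^b(x-z)\,d\mu(y,z),
$$
where $f^a,g^b$ are components of $f,g$ and $\mu$ is a signed measure. Call a bilinear operator $B$ *two-sided* if it has both representations
$$
B(f,g)=\sum_{j=0}^2\Pi_j(f,\partial^jg)=\sum_{j=0}^2\Pi_j'(\partial^jf,g)
$$
with averaged products $\Pi_j,\Pi'_j$. Thus $B$ costs two derivatives, and we may choose the factor on which they fall.

**Lemma 2.** *For every bilinear map $Q:(\mathbb R^2)^d\times(\mathbb R^2)^{d'}\to(\mathbb R^2)^{d'}$ there is a two-sided $B$ such that*
$$
\mathcal DB(f,g)=Q(f,g)+B(\mathcal Df,g)+B(f,\mathcal Dg).
$$

*Proof.* We need $B(Lf,g)+B(f,Lg)-LB(f,g)=Q(f,g)$. Let $b(\xi,\eta)$ be the symbol of $B$, whose values are bilinear maps, and let $L(\xi)=i\xi\sigma+\beta$. The equation becomes $(\ell_1+\ell_2-\ell_0)b=Q$, where
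$$
\ell_0b=L(\xi+\eta)b,\qquad \ell_1b=b(L(\xi)\,\cdot\,,\cdot),\qquad \ell_2b=b(\cdot\,,L(\eta)\,\cdot).
$$
These three operators commute. Their squares are the scalars $-\langle\xi+\eta\rangle^2$, $-\langle\xi\rangle^2$ and $-\langle\eta\rangle^2$. Therefore
$$
(\ell_1+\ell_2-\ell_0)(\ell_1+\ell_2+\ell_0)=2\ell_1\ell_2+2\xi\eta-1,
$$
$$
(2\ell_1\ell_2+2\xi\eta-1)(2\ell_1\ell_2-2\xi\eta+1)=3+4(\xi^2+\xi\eta+\eta^2)=:p .
$$
So we take
$$
b=p^{-1}(\ell_1+\ell_2+\ell_0)(2\ell_1\ell_2-2\xi\eta+1)Q .
$$

The numerator is a real polynomial in $(i\xi,i\eta)$. It has total degree at most $3$ and degree at most $2$ in each variable. Substituting $\xi^2=\frac14(p-3)-\xi\eta-\eta^2$ expresses $b$ as a linear combination of the symbols
$$
\eta^jm,\qquad 0\le j\le2,\qquad m\in\{1,\ 1/p,\ \xi/p,\ \eta/p\}.
$$
Each such $m$ is the Fourier transform of a measure with finite moments. Indeed, $1/p=\int_0^\infty e^{-rp}\,dr$ is the transform of
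$$
K=\int_0^\infty e^{-3r}\,r^{-1}h(r^{-1/2}\,\cdot)\,dr
$$
for a Gaussian $h$ on $\mathbb R^2$, and this formula shows that $K$ and $\nabla K$ are integrable against every polynomial weight.

This gives the first representation of $B$. Eliminating $\eta^2$ instead of $\xi^2$ gives the second. ∎

For $s\in\{3,4,5\}$ put
$$
\{f,g\}_s(x)=\sum_{\substack{i,j\le s\\ i+j\le s+2}}\iint|\partial^if(x-y)|\,|\partial^jg(x-z)|\,d\mu(y,z).
$$
Here $\mu$ is a positive measure. Like an implicit constant, it may change from line to line but does not depend on the functions.

Let $B$ be two-sided and $k\le s$. Expand $\partial^kB(f,g)$ by Leibniz's rule, and in each term put the two extra derivatives on the less differentiated factor. Since $\lfloor s/2\rfloor+2\le s$, we get
$$
|\partial^kB(f,g)|\lesssim\{f,g\}_s\qquad(k\le s). \tag{4}
$$
Taking $s=3$ gives
$$
\|B(f,g)\|_W\lesssim\|f\|_W\|g\|_W. \tag{5}
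$$
Every term of $\{f,g\}_s$ has $\min(i,j)\le3$. Hence, for $s=4,5$,
$$
\|B(f,g)\|_s+\|\{f,g\}_s\|_{L^2}\lesssim\|f\|_W\|g\|_s+\|f\|_s\|g\|_W\lesssim\|f\|_s\|g\|_s. \tag{6}
$$

Now let $s\in\{4,5\}$, and suppose that $\psi\in C_tH^5$ and $w\in C_tH^s$ solve
$$
\mathcal D\psi=G(\psi),\qquad \mathcal Dw=A(\psi)w, \tag{7}
$$
where $A$ is a smooth matrix function with $A(0)=0$. Write $A(\psi)w=Q(\psi,w)+A_2(\psi)w$, with $Q$ bilinear and $A_2$ vanishing to second order. With $B$ from Lemma 2, define
$$
\tilde w=w-B(\psi,w).
$$
If $\|\psi(t)\|_5$ is small, then at time $t$
$$
\|\tilde w\|_s\approx\|w\|_s,\qquad\|\tilde w\|_W\approx\|w\|_W, \tag{8}
$$
$$
|\partial^k\mathcal D\tilde w|\lesssim\|\psi\|_W\,\{\psi,w\}_s\qquad(k\le s). \tag{9}
$$
Here (8) follows from (5) and (6). To see (9), use Lemma 2 to write
$$
\mathcal D\tilde w=A_2(\psi)w-B(G(\psi),w)-B(\psi,A(\psi)w).
$$
Apply (4) and the chain rule. Each resulting term is bounded by an average of a product of translates of one factor $|\partial^jw|$ and at least two factors $|\partial^i\psi|$. Each order is at most $s$, and the total order is at most $s+2\le7$. So all the $\psi$-factors except one have order at most $3$. Bounding them by $\|\psi\|_W\le1$ gives (9).

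We may take $w=\psi$ in (7), with $A(\psi)=\int_0^1G'(\theta\psi)\,d\theta$. We denote the corresponding normal form by
$$
\tilde\psi=\psi-B_0(\psi,\psi).
$$

## 4. The linear estimate

In this section $\|\cdot\|$ is the space-time $L^2$ norm.

**Lemma 3** (moving a derivative). *For $\phi,w\in C([0,T];H^1)$,*
$$
\big\||\partial\phi|\,|w|\big\|\lesssim\big\||\phi|\,(|w|+|\partial w|)\big\|+\|\phi\|_{S^1}\|w\|_{S^1}.
$$

*Proof.* By mollification we may assume that $\phi$ and $w$ are smooth in $x$. Write $f_\pm=\frac12(1\pm\sigma)f$. Since $\beta$ is antisymmetric,
$$
\partial_t|f|^2=\partial\big(|f_+|^2-|f_-|^2\big)+2f\cdot\mathcal Df .
$$
Hence $V(t)=\iint_{x<y}|f(t,x)|^2|g(t,y)|^2\,dx\,dy$ satisfies
$$
V'=2\int\big(|f_+|^2|g_-|^2-|f_-|^2|g_+|^2\big)\,dx+O\big(\|\mathcal Df\|_0\|f\|_0\|g\|_0^2+\|\mathcal Dg\|_0\|g\|_0\|f\|_0^2\big).
$$
Also $0\le V\le\|f\|_0^2\|g\|_0^2$. Integrating in time gives, for either sign,
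$$
\big\||f_\pm|\,|g_\mp|\big\|\lesssim\big\||f_\mp|\,|g_\pm|\big\|+\|f\|_{S^0}\|g\|_{S^0}.
$$

Apply this to
$$
f=(L\pm\partial)\phi=\pm2\partial\phi_\pm+\beta\phi,\qquad g=\big(w,\ (L\pm\partial)w\big).
$$
The operators $L\pm\partial$ commute with $\mathcal D$, so $\|f\|_{S^0}\|g\|_{S^0}\lesssim\|\phi\|_{S^1}\|w\|_{S^1}$. The matrix $\beta$ is an isometry that exchanges the $+$ and $-$ components. Therefore
$$
|f_\pm|\ge2|\partial\phi_\pm|-|\phi|,\qquad|f_\mp|\le|\phi|,\qquad|g_\mp|=|w|,\qquad|g_\pm|\lesssim|w|+|\partial w|.
$$
This proves the claimed bound for $\||\partial\phi_\pm|\,|w|\|$. Add the two signs. ∎

**Proposition 4.** *There is $\delta>0$, depending only on $G$ and $A$, with the following property. Let $s\in\{4,5\}$, and let $\psi\in C([0,T];H^5)$ and $w\in C([0,T];H^s)$ solve (7). If $\|\psi\|_{L^\infty H^5}+\|\psi\|_{L^2W}\le\delta$, then*
$$
\|w\|_{L^\infty H^s}\lesssim\|\tilde w\|_{S^s}\lesssim\|w(0)\|_s .
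$$

*Proof.* Let $E=\|\tilde w\|_{S^s}$, which is finite by (9) and (6). By (8) and (5),
$$
\|w\|_{L^\infty H^s}\lesssim E,\qquad\|w-\tilde w\|_{L^2W}\lesssim\delta E .
$$
By (6), (8) and (9), applied with $w=\psi$,
$$
\|\tilde\psi\|_{S^5}+\|\tilde\psi\|_{L^2W}+\|\psi-\tilde\psi\|_{L^2H^5}\lesssim\delta .
$$

We claim that
$$
\big\||\partial^i\psi|\,|\partial^jw|\big\|\lesssim\delta E\qquad(i,j\le s,\ \ i+j\le s+2), \tag{10}
$$
uniformly under separate spatial translations of the two factors. All the norms we use are translation invariant, so we omit the translations.

If $i\le3$, the left side of (10) is at most a constant times $\|\psi\|_{L^2W}\|w\|_{L^\infty H^s}\lesssim\delta E$.

If $i\ge4$, then $j\le3$. Replacing $\psi$ by $\tilde\psi$, and then $w$ by $\tilde w$, causes an error of at most a constant times
$$
\|\psi-\tilde\psi\|_{L^2H^5}\|w\|_{L^\infty W}+\|\tilde\psi\|_{L^\infty H^5}\|w-\tilde w\|_{L^2W}\lesssim\delta E .
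$$
Now use Lemma 3 to move $i-3$ derivatives from $\tilde\psi$ to $\tilde w$. Since $j+i-3\le s$, we obtain
$$
\big\||\partial^i\tilde\psi|\,|\partial^j\tilde w|\big\|\lesssim\|\tilde\psi\|_{L^2W}\|\tilde w\|_{L^\infty H^s}+\|\tilde\psi\|_{S^5}\|\tilde w\|_{S^s}\lesssim\delta E .
$$
This proves (10).

By Minkowski's inequality, $\|\{\psi,w\}_s\|\lesssim\delta E$. Then (8), (9) and Cauchy–Schwarz in time give
$$
E\lesssim\|w(0)\|_s+\|\psi\|_{L^2W}\,\|\{\psi,w\}_s\|\lesssim\|w(0)\|_s+\delta^2E .
$$
For small $\delta$ the last term is absorbed. ∎

## 5. Proof of Theorem 1

### The boost

Put $\tau=1+t$ and
$$
\Omega=x\partial_t+t\partial,\qquad\Gamma=\Omega+\tfrac12\sigma,\qquad J=\Gamma-x\mathcal D=xL+t\partial+\tfrac12\sigma .
$$
Direct computation gives $\mathcal D\Omega=\Omega\mathcal D-\sigma(\mathcal D+\beta)$ and $\mathcal D\sigma=\sigma(\mathcal D+2\beta)$. Hence
$$
\mathcal D\Gamma=(\Omega-\tfrac12\sigma)\mathcal D. \tag{11}
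$$

**Lemma 5.** *Fix $t\ge0$.*

*(a) For every $R\ge1$,*
$$
\|\phi\|_W\lesssim\tau^{-1/2}\big(R^{1/2}\|\phi\|_5+R^{-1/2}\|J\phi\|_4\big).
$$

*(b) Let $\psi\in C_tH^5$ solve $\mathcal D\psi=G(\psi)$. If $\|\psi(t)\|_5$ is small and $\psi(t)$ is supported in $|x|\le3\tau$, then at time $t$*
$$
\|J\tilde\psi\|_4\lesssim\|\Gamma\psi\|_4+\big(1+\tau\|\psi\|_W^2\big)\|\psi\|_5 .
$$

*Proof.* (a) By (11), $\Gamma$ maps free solutions to free solutions, and on free solutions it equals $J$. Thus
$$
Je^{tL}=e^{tL}(xL+\tfrac12\sigma)=e^{tL}(Lx-\tfrac12\sigma).
$$
For $g=e^{-tL}\phi$ this gives $\|xg\|_5=\|L(xg)\|_4\le\|J\phi\|_4+\|\phi\|_4$. By (3), and by Cauchy–Schwarz on $|x|\le R$ and on $|x|>R$,
$$
\tau^{1/2}\|\phi\|_W\lesssim\|g\|_{W^{5,1}}\lesssim R^{1/2}\|g\|_5+R^{-1/2}\|xg\|_5 .
$$
This proves (a).

(b) We have $J\tilde\psi=\Gamma\psi-\Gamma B_0(\psi,\psi)-x\mathcal D\tilde\psi$. Define
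$$
B_1(f,g)=xB_0(f,g)-B_0(xf,g),\qquad B_2(f,g)=xB_0(f,g)-B_0(f,xg).
$$
These operators are two-sided: in either representation of $B_0$, commuting with $x$ only multiplies a measure by $y$ or $z$, or removes a derivative. Moreover,
$$
\Omega B_0(\psi,\psi)=B_0(\Omega\psi,\psi)+B_0(\psi,\Omega\psi)+B_1(\psi_t,\psi)+B_2(\psi,\psi_t).
$$
The equation gives $\|\psi_t\|_4\lesssim\|\psi\|_5$. So (6) yields $\|\Gamma B_0(\psi,\psi)\|_4\lesssim\|\Gamma\psi\|_4+\|\psi\|_5$.

Finally, $\langle x\rangle\lesssim\tau\langle y\rangle$ on the support of the integrand defining $\{\psi,\psi\}_4$. Absorbing $\langle y\rangle$ into the measure, (9) and (6) give $\|x\mathcal D\tilde\psi\|_4\lesssim\tau\|\psi\|_W^2\|\psi\|_4$. ∎

### The bootstrap

Let $\mathcal N$ be the finite set consisting of $\infty$ and the integers $n\ge0$ with $2^n\le1+T$. For $n\in\mathcal N$, let $\psi_n$ be the solution with data $f_n=\sum_{j\le n}\varphi_jf$. Thus $\psi_\infty=\psi$. Set $\psi_{-1}=0$ and $M_n(t)=\|\psi_n(t)\|_W$. For finite $n$ put
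$$
b_n=\varepsilon+\sum_{j\le n}2^j\|\varphi_jf\|_5 .
$$
Summing a geometric series, with $1-\alpha\ge1/2$, gives
$$
\sum_{n\ge0}2^{n(\alpha-1)}b_n\lesssim\varepsilon. \tag{12}
$$

Fix a small $\delta>0$ depending only on $G$. Suppose that all the $\psi_n$ exist on $[0,T']$, where $T'\le T$, and satisfy there
$$
\|\psi_n\|_{L^\infty H^5}+\|\psi_n\|_{L^2W}\le\delta, \tag{H1}
$$
$$
\tau^{1/2}M_n(t)\le1. \tag{H2}
$$
Since $\|f_n\|_5\le2\varepsilon\le2\sqrt\kappa$, this holds for some $T'>0$ if $\kappa$ is small. We show that both left sides are in fact $O(\sqrt\kappa)$.

**Step 1: energy bounds.** We apply Proposition 4 three times.

First take $w=\psi_n$. This gives
$$
\|\psi_n\|_5\lesssim\varepsilon. \tag{13}
$$

Next take $w=\psi_m-\psi_n$. It solves $\mathcal Dw=Aw$ with $A=\int_0^1G'(\theta\psi_m+(1-\theta)\psi_n)\,d\theta$. This has the form (7), with the pair $(\psi_m,\psi_n)$ in the role of $\psi$. Hence $\|\psi_m-\psi_n\|_5\lesssim\|\psi_m(0)-\psi_n(0)\|_5$. In particular, for finite $n\in\mathcal N$,
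$$
\|\psi_n-\psi_{n-1}\|_5\lesssim2^{-n}b_n,\qquad\|\psi_m-\psi_n\|_5\lesssim2^{-n\alpha}\varepsilon\quad(m>n). \tag{14}
$$

Finally, for finite $n$, take $w=(\psi_n,\Gamma\psi_n)$. The function $\psi_n(t)$ is supported in $|x|\le2^{n+1}+t$, so $w\in C_tH^4$. By (11),
$$
\mathcal D\Gamma\psi_n=G'(\psi_n)\big(\Gamma\psi_n-\tfrac12\sigma\psi_n\big)-\tfrac12\sigma G(\psi_n).
$$
Thus $w$ also solves a system of the form (7). At $t=0$ we have $\Gamma\psi_n=xLf_n+xG(f_n)+\frac12\sigma f_n$, whose $H^4$ norm is $\lesssim\|xf_n\|_5+\|f_n\|_5\lesssim b_n$. Therefore
$$
\|\Gamma\psi_n\|_4\lesssim b_n. \tag{15}
$$

**Step 2: summing the differences.** Fix $t\le T'$ and $n\ge0$ with $2^n\le\tau$. For $0\le l\le n$, the function $\psi_l(t)$ is supported in $|x|\le3\tau$. Lemma 5(b), (13) and (15) give
$$
\|J\tilde\psi_l\|_4\lesssim b_l+\varepsilon\tau M_l^2 .
$$
By (14), (6) and the bilinearity of $B_0$,
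$$
\|\tilde\psi_l-\tilde\psi_{l-1}\|_5\lesssim2^{-l}b_l .
$$
Apply Lemma 5(a) to $\tilde\psi_l-\tilde\psi_{l-1}$ with $R=2^l$, and sum over $0\le l\le n$. Using (8), and then (12), we get
$$
M_n\lesssim\tau^{-1/2}\sum_{l=0}^n2^{-l/2}\big(b_l+\varepsilon\tau M_l^2\big)\lesssim\varepsilon\tau^{-1/2}\Big(2^{n(1/2-\alpha)}+\sum_{l=0}^n2^{-l/2}\,\tau M_l^2\Big). \tag{16}
$$
So far only (H1) has been used.

**Step 3: closing the bootstrap.** By (H2), the last sum in (16) is bounded. Hence $M_n\lesssim\varepsilon\tau^{-\alpha}$ whenever $2^n\le\tau$.

For any other $m\in\mathcal N$, including $m=\infty$, let $n$ be the largest integer with $2^n\le\tau$. By (14) and Sobolev embedding, $M_m\lesssim M_n+2^{-n\alpha}\varepsilon$. Thus
$$
M_m(t)\lesssim\varepsilon\tau^{-\alpha}\qquad\text{for all }m\in\mathcal N. \tag{17}
$$

Note that $\tau^{1-2\alpha}\le1+\int_0^t(1+r)^{-2\alpha}\,dr$. So (13), (17) and (2) show that the left sides of (H1) and (H2) are $O(\sqrt\kappa)$. For small $\kappa$, both hypotheses improve by a factor of two.

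Since $\mathcal N$ is finite, continuity in time and the local theory allow us to take $T'=T$. The bounds (13) and (17) for $\psi_\infty$ prove Theorem 1. ∎

## 6. Proof of Theorem A

Let $u$ be the maximal solution of (1) with values in $H^{N+1}\times H^N$. Put
$$
\psi=\big((u,\ u_t-u_x),\ (u_t+u_x,\ -u)\big)\in(\mathbb R^2)^2 .
$$
Then $\mathcal D\psi=((0,F),(F,0))$. Since $u,u_t,u_x$ are linear functions of $\psi$, this is a system $\mathcal D\psi=G(\psi)$ as in Theorem 1.

We check the hypothesis on $f=\psi(0)$. Let $\|h\|_Y=\sum_j2^{j\alpha}\|\varphi_jh\|_{L^2}$. Then
$$
\|h(\cdot-y)\|_Y\lesssim\langle y\rangle^{1/2}\|h\|_Y .
$$
Indeed, if $|y|\le2^{j-3}$, the translate of $\varphi_jh$ meets only dyadic regions with index $j+O(1)$. Otherwise it is supported in $|x|\lesssim\langle y\rangle$, where the weights of $Y$ sum to $O(\langle y\rangle^{1/2})$.

For $i\le5$, each component of $\partial^if$ is a linear combination of terms $\mathcal Mh$. Here $h$ is $\Lambda u_0$ or $u_1$, and $\mathcal M$ is one of $\partial^i$, $\partial^i\Lambda^{-1}$, $\partial^{i+1}\Lambda^{-1}$. These multipliers have smooth symbols of order at most $5$. So $\mathcal MP_kh=K_k*P_kh$, with $|K_k(y)|\lesssim2^{6k}\langle2^ky\rangle^{-2}$. The translation bound now gives
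$$
\|\mathcal Mh\|_Y\lesssim\sum_k2^{5k}\|P_kh\|_Y\lesssim\|h\|_{Z_\alpha}.
$$
By Leibniz's rule,
$$
\sum_j2^{j\alpha}\|\varphi_jf\|_5\lesssim\sum_{i\le5}\|\partial^if\|_Y\lesssim\varepsilon .
$$

For the time $T$ in Theorem A, the quantity $\varepsilon^2\int_0^T(1+t)^{-2\alpha}\,dt$ equals $\kappa_0$ if $\alpha=1/2$. It is at most $\kappa_0^{1-2\alpha}/(1-2\alpha)$ if $\alpha<1/2$. Hence Theorem 1 applies, with a constant multiple of $\varepsilon$, once $\varepsilon_0$ and $\kappa_0$ are small.

By uniqueness for the Dirac system,
$$
\|(u,u_t,u_x)(t)\|_W\lesssim\varepsilon(1+t)^{-\alpha}
$$
as long as $u$ exists and $t\le T$. The continuation criterion therefore gives $u\in C([0,T];H^{N+1})\cap C^1([0,T];H^N)$. This solution is unique by the local theory, and classical by Sobolev embedding and the equation.

Finally, $\Lambda u=\Lambda^{-1}(u-u_{xx})$, and $\Lambda^{-1}$ is convolution with an integrable function. Thus $\|\Lambda u\|_{L^\infty}\lesssim\|u\|_W$, which gives the stated decay. ∎

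## 7. Supplement: a longer lifespan for $\alpha<1/2$

Hou, Tao and Yin note that their lifespan may not be optimal when $\alpha<1/2$ [5, Remark 1.2]. The argument above doubles its exponent.

**Theorem 6.** *Let $0<\alpha<1/2$, and allow $\kappa$ and $C$ to depend on $\alpha$. Then Theorem 1 holds with (2) replaced by $\varepsilon^2(1+T)^{1/2-\alpha}\le\kappa$. Consequently, Theorem A holds with $T=\kappa_0\,\varepsilon^{-4/(1-2\alpha)}$.*

*Proof.* Put $\gamma=1/2-\alpha$. Keep (H1), and replace (H2) by the hypothesis $\tau^{1/2}M_n\le2^{n\gamma}$ for finite $n\in\mathcal N$. Steps 1 and 2 are unchanged.

The last sum in (16) is now at most $\sum_{l\le n}2^{l\gamma}2^{-l\alpha}\lesssim2^{n\gamma}$. Hence
$$
M_n\lesssim\varepsilon\tau^{-1/2}2^{n\gamma} \tag{18}
$$
when $2^n\le\tau$. As in Step 3, this implies (17). In turn, (17) gives (18) when $2^n>\tau$. So the new hypothesis improves.

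It remains to improve the $L^2W$ bound in (H1). By (3), the $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality, we have the usual Strichartz estimate $\|e^{tL}g\|_{L^4L^\infty}\lesssim\|g\|_1$. Duhamel's formula then gives $\|\phi\|_{L^4W}\lesssim\|\phi\|_{S^4}$. Apply this to $\tilde w$, where $w=\psi_m-\psi_n$. Proposition 4 and (8) yield
$$
\|\psi_m-\psi_n\|_{L^4W}\lesssim2^{-n\alpha}\varepsilon\qquad(m>n).
$$

Consider a nonempty interval $I_n=\{t\in[0,T']:4^n\le\tau<4^{n+1}\}$, so that $n\in\mathcal N$. If $m\le n$, then (18) gives $\|M_m\|_{L^2(I_n)}\lesssim\varepsilon2^{n\gamma}$. If $m>n$, then
$$
\|M_m\|_{L^2(I_n)}\le\|M_n\|_{L^2(I_n)}+|I_n|^{1/4}\|\psi_m-\psi_n\|_{L^4W}\lesssim\varepsilon2^{n\gamma}.
$$
Squaring and summing over $4^n\le1+T$ gives
$$
\|\psi_m\|_{L^2W}^2\lesssim\varepsilon^2(1+T)^\gamma\le\kappa .
$$
Together with (13), this improves (H1) and closes the bootstrap. The statement for (1) follows as in §6. ∎

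## References

1. T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909.
2. J.-M. Delort, *Sur le temps d'existence pour l'équation de Klein–Gordon semi-linéaire en dimension 1*, Bull. Soc. Math. France 125 (1997).
3. N. Hayashi, P. I. Naumkin, *The initial value problem for the cubic nonlinear Klein–Gordon equation*, Z. Angew. Math. Phys. 59 (2008).
4. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
5. F. Hou, F. Tao, H. Yin, *Almost global solutions of 1D nonlinear Klein–Gordon equations with small weakly decaying initial data*, arXiv:2309.16213.
6. F. Hou, H. Yin, *Long time solutions of quasilinear Klein–Gordon equations with small weakly decaying initial data*, arXiv:2302.10384.
7. H. Huang, M. Ifrim, D. Tataru, *Enhanced lifespan bounds for 1D quasilinear Klein–Gordon flows*, arXiv:2602.08055.
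8. M. Ifrim, D. Tataru, *Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schrödinger flow*, arXiv:2306.00570.
9. S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985).
10. K. Moriyama, S. Tonegawa, Y. Tsutsumi, *Almost global existence of solutions for the quadratic semilinear Klein–Gordon equation in one space dimension*, Funkcial. Ekvac. 40 (1997).
11. J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
12. L. Tartar, *Interpolation non linéaire et régularité*, J. Funct. Anal. 9 (1972).
13. Y. Zhang, *Global solution to a cubic nonlinear Dirac equation in 1+1 dimensions*, arXiv:1304.1989.
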